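\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vw}{\vc{w}}
\newcommand{\vU}{\vc{U}}
\newcommand{\vV}{\vc{V}}
\newcommand{\vW}{\vc{W}}
\newcommand{\ve}{\vc{e}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\tvr}{\tilde\vr}
\newcommand{\tT}{\tilde\Theta}
\newcommand{\hT}{\hat\Theta}
\newcommand{\tZ}{\tilde Z}
\newcommand{\tH}{\tilde H}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
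\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bD}{\mathbb{D}}

\title{The singular limit for compressible fluids\\ with arbitrary stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the complete Euler system with gravity when the Mach and Froude numbers vanish at the same rate. The limit has been known for well prepared data near two static states, the isothermal and the isentropic one. We treat every smooth static state, and show that the limit is determined by the initial velocity if and only if the static entropy is constant or strictly increasing with height. In these cases dissipative measure--valued solutions converge, and on the infinite slab they do so for ill prepared data as well. If an isentropic layer borders on a stably stratified region, then bounded entropy solutions with the same smooth limiting initial velocity have infinitely many limits, on arbitrarily short time intervals. If the entropy decreases somewhere, the static state itself is lost.
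\end{abstract}

\section{Introduction}

A layer of ideal gas in a strong gravitational field obeys the scaled Euler system
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\frac1{\ep^2}(\nabla p+\vr\ve_N)=0,\label{i2}\\
\partial_tE+\Div\Big[\Big(E+\frac p{\ep^2}\Big)\vu\Big]=0,\qquad E=\frac12\vr|\vu|^2+\frac1{\ep^2}(c_vp+\vr z),\label{i3}
\end{gather}
see Klein \cite{Kl}. Here $x=(x_h,z)$ and $z$ is the height. The pressure is $p=\vr\vt$, where $\vt$ is the temperature, and the entropy is $s=\log(\vt^{c_v}/\vr)$, with $c_v>0$. The gas fills either the \emph{periodic slab} or the \emph{infinite slab},
\[
\Omega=(\mathbb R/2\pi\mathbb Z)^{N-1}\times(0,1),\ N=2,3,\qquad\text{or}\qquad\Omega=\mathbb R^2\times(0,1),\ N=3,
\]
and $\vu\cdot\vc n=0$ on $\partial\Omega$. We ask what becomes of the motion as $\ep\to0$.

\subsection{Static states and the target system}

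A \emph{static state} is a pair of positive functions $\tvr,\tilde\vt\in C^\infty[0,1]$ of $z$ with $\tilde p'=-\tvr$. Any smooth entropy profile $\tilde s(z)$ can occur. Formally, the limit velocity preserves both $\tvr$ and $\tilde s$, and so lies in
\[
\X=\left\{\vv\in L^2(\Omega;\mathbb R^N)\ \Big|\ \Div(\tvr\vv)=0,\ \vv\cdot\vc n|_{\partial\Omega}=0,\ \tilde s'v_N=0\right\}.
\]
The expected \emph{target system} is
\begin{equation}\label{i4}
\vU(t)\in\X,\qquad\int_\Omega\tvr\,(\partial_t\vU+\vU\cdot\nabla\vU)\cdot\vv\,dx=0\quad\text{for all }\vv\in\X.
\end{equation}
For constant $\tilde s$ this is the anelastic Euler system
\begin{equation}\label{i5}
\Div(\tvr\vU)=0,\qquad\partial_t\vU+\vU\cdot\nabla\vU+\nabla\Pi=0.
\end{equation}
For strictly increasing $\tilde s$ it is the incompressible Euler system in each horizontal plane,
\begin{equation}\label{i6}
U_N=0,\qquad\Div_h\vU_h=0,\qquad\partial_t\vU_h+\vU_h\cdot\nabla_h\vU_h+\nabla_h\Pi=0.
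\end{equation}

\subsection{Known limits}

Feireisl, Klingenberg, Kreml and Markfelder \cite{FKKM} derived \eqref{i6} for the isothermal static state. Bruell and Feireisl \cite{BF} derived \eqref{i5} for the isentropic one, and pointed out that the target system depends on the static state. Both papers concern measure--valued solutions with well prepared data.

Ill prepared data have been handled for barotropic viscous fluids, see Masmoudi \cite{Ma} and Ou and Wang \cite{OW}. Weak stratification is studied in \cite{KABKS,BKL,LL}. For the Boussinesq system with constant buoyancy frequency, the limit \eqref{i6} is obtained by Embid and Majda \cite{EM}, Widmayer \cite{Wi} and Takada \cite{Ta}. We know of no result for \eqref{i1}--\eqref{i3} near a general static state, and of none for ill prepared data when $\tilde s'$ is of order one.

\subsection{General stratification}

We settle the problem for well prepared data and all static states. The answer is \emph{not} the classical Schwarzschild condition $\tilde s'\ge0$. That condition is equivalent to stability of the static state, but the limit is determined by the data only if $\tilde s$ is constant or strictly increasing. The remaining stable profiles describe a convective layer next to a stable one, as in the daytime atmosphere or in the Sun. For them, smooth data produce a vortex sheet at once, and the drag across this sheet is not determined.

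Convergence is proved with a relative energy built on the available potential energy of Lorenz \cite{Lo}, in the local form of Andrews \cite{An}. As in \cite{FN}, the waves are removed by a spectral argument. The counterexamples use the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS}. Their mechanisms are related to the non-uniqueness at vortex sheets \cite{Sz} and walls \cite{BSW}, and to Rayleigh--Taylor mixing \cite{GKS}.

Section \ref{p} fixes the classes of solutions and data, and Section \ref{M} states the results. Convergence is proved in Section \ref{C} and the counterexamples are built in Section \ref{N}. Section \ref{A} contains applications.

\section{Preliminaries, solutions of the primitive system}\label{p}

Let $\gamma=1+1/c_v$. We work with the potential temperature $\Theta$ and the Exner function $H$,
\[
\Theta=\exp\Big(\frac s{c_v+1}\Big),\qquad Z=\vr\Theta,\qquad p=Z^\gamma,\qquad H(Z)=c_v\gamma Z^{\gamma-1}.
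\]
Then $\nabla p=Z\nabla H$, and the static equation reads $\tT\tH'=-1$. Put
\[
\nu=\tT'/\tT,\qquad\kappa=\tZ/((\gamma-1)\tH).
\]
We continue $\tT$ by its tangent lines, and $\tH$ by the equation $\tT\tH'=-1$, to a compact interval $J$ with $[0,1]$ in its interior. We take $J$ so small that both functions stay positive. Integrals without a domain are over $\Omega$.

\subsection{Entropy solutions and measure--valued solutions}

The second law is imposed as
\begin{equation}\label{p1}
\partial_t(\vr\chi(\Theta))+\Div(\vr\chi(\Theta)\vu)\ge0\quad\text{for all bounded, non-decreasing, concave }\chi.
\end{equation}
These $\chi$ correspond to the convex entropies of Harten \cite{Ha}. An \emph{entropy solution} is a bounded triple $(\vr,\vu,\Theta)$, with $\vr,\Theta$ bounded away from zero, that satisfies \eqref{i1}--\eqref{i3}, \eqref{p1} and the initial and boundary conditions in the usual weak sense.

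A \emph{dissipative measure--valued (DMV) solution}, cf.\ \cite{BrF,BFH}, consists of a Young measure on $\{(\vr,\vu,\Theta)\mid\vr\ge0,\ \Theta>0\}$, with expectation $\av\cdot$, a defect $\mathcal D(t)\ge0$, and matrix valued measures $\mu_c(t)$ on $\overline\Omega$. We require $\av{\vr+\vr|\vu|^2+p}\in L^\infty(0,T;L^1_{\rm loc}(\overline\Omega))$ and, for a.a.\ $\tau\in(0,T)$,
\begin{gather}
\Big[\int\av{\vr\chi(\Theta)}\varphi\Big]_0^\tau\ge\int_0^\tau\!\!\int\av{\vr\chi(\Theta)(\partial_t\varphi+\vu\cdot\nabla\varphi)},\label{p2}\\
\Big[\int\av{\vr\vu}\cdot\bfphi\Big]_0^\tau=\int_0^\tau\!\!\int\av{\vr\vu\cdot(\partial_t\bfphi+\vu\cdot\nabla\bfphi)+\frac{p\Div\bfphi-\vr\varphi_N}{\ep^2}}+\int_0^\tau\!\!\int_{\overline\Omega}\nabla\bfphi:d\mu_c,\label{p3}\\
\Big[\int\av E\Big]_0^\tau+\mathcal D(\tau)\le0,\qquad|\mu_c(\tau)|(\overline\Omega)\le C\mathcal D(\tau).\label{p4}
\end{gather}
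Here $\chi$ is as in \eqref{p1}, the test functions are $C^1$ with $\varphi\ge0$ and $\bfphi\cdot\vc n|_{\partial\Omega}=0$, and $C$ is independent of $\ep$. The values at $t=0$ are those of the data. The choice $\chi=\pm1$ gives the equation of continuity. The admissible $\chi$ differ from those in \cite{BF}; in particular, shocks are allowed here.

On the infinite slab we assume that the solution equals the static state outside a bounded set, which may depend arbitrarily on $\ep$. The brackets are then integrals of differences. Outside a bounded set, $\varphi$ is constant and $\bfphi$ is zero.

\subsection{Initial data}

We assume that $\vr_{0,\ep}$ and $\Theta_{0,\ep}$ take values in a fixed compact subset of $(0,\infty)$, and that
\begin{equation}\label{p5}
\begin{gathered}
H(Z_{0,\ep})=\tH+\ep q_\ep,\qquad\Theta_{0,\ep}=\tT(z-\ep\eta_\ep)+\ep^2r_\ep,\qquad z-\ep\eta_\ep\in J,\\
(\vu_{0,\ep},q_\ep,\eta_\ep)\to(\vu_0,q_0,\eta_0)\ \text{in }L^2(\Omega),\qquad r_\ep\to0\ \text{in }L^1(\Omega).
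\end{gathered}
\end{equation}
The data are \emph{well prepared for $\vU_0\in\X$} if $(\vu_0,q_0,\eta_0)=(\vU_0,0,0)$. If $\tilde s'>0$, then \eqref{p5} holds for all perturbations $(\tvr+\ep\vr^1,\tilde\vt+\ep\vt^1)$ with $\vr^1,\vt^1\in L^2\cap L^\infty$. If $\tilde s$ is constant, it asks that the entropy deviate by $o(\ep^2)$ in $L^1$.

\section{Main results}\label{M}

\begin{Theorem}\label{T1}
Let $\Omega$ be the periodic slab, and fix any static state.
\begin{itemize}
\item[(i)] Let $\tilde s$ be constant or strictly increasing, and let $\vU_0\in\X\cap W^{4,2}$. Let $\vU$ be the strong solution of \eqref{i5} or \eqref{i6}, respectively, with life span $T_{\max}$. For $T<T_{\max}$, every family of DMV solutions with data well prepared for $\vU_0$ satisfies
\begin{equation}\label{m1}
\operatorname*{ess\,sup}_{t\in(0,T)}\Big(\int\av{\vr|\vu-\vU|^2+|\vr-\tvr|+|p-\tilde p|}dx+\mathcal D^\ep(t)\Big)\to0.
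\end{equation}
Here $T_{\max}=\infty$, except possibly if $\tilde s$ is constant and $N=3$.
\item[(ii)] Let $\tilde s$ be non-decreasing, but neither constant nor strictly increasing. There is $\vU_0\in\X\cap C_c^\infty(\Omega)$ such that, for every $T>0$, infinitely many different fields $\vV$ arise as limits
\[
\vr_\ep\vu_\ep\to\tvr\vV\quad\text{weakly-* in }L^\infty(0,T;L^2(\Omega))
\]
of entropy solutions with data well prepared for $\vU_0$.
\item[(iii)] Let $\tilde s'<0$ somewhere, and let $T>0$. There are entropy solutions on $(0,T)$, with data well prepared for $\vU_0=0$, such that
\[
\liminf_{\ep\to0}\ \ep^2\int\vr_\ep|\vu_\ep|^2(t)\,dx>0\quad\text{for all }t\in(0,T].
\]
The pair $(\vr_\ep,p_\ep)$ converges in the sense of distributions to a limit other than $(\tvr,\tilde p)$.
\end{itemize}
\end{Theorem}

The three cases are exhaustive. Thus well prepared data determine the limit $(\tvr,\tvr\vU,\tilde p)$ for every smooth $\vU_0\in\X$, even weakly and for a short time, \emph{if and only if $\tilde s$ is constant or strictly increasing}.

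Part (i) follows from the next result, which also covers ill prepared data.

\begin{Theorem}\label{T2}
Let $\tilde s$ be non-decreasing, and consider DMV solutions with data \eqref{p5}. Let $\vU_0$ be the orthogonal projection of $\vu_0$ onto $\X$ in $L^2(\tvr\,dx)$. Suppose that $\vU\in C^1([0,T];W^{3,2})$ solves \eqref{i4} with $\vU(0)=\vU_0$.
\begin{itemize}
\item[(a)] On the periodic slab, \eqref{m1} holds if the data are well prepared.
\item[(b)] On the infinite slab, for arbitrary $(\vu_0,q_0,\eta_0)\in L^2$ and every bounded $K\subset\Omega$,
\[
\int_0^T\!\!\int_K\av{\vr|\vu-\vU|^2+|\vr-\tvr|+|p-\tilde p|}dx\,dt+\|\mathcal D^\ep\|_{L^\infty(0,T)}\to0.
\]
\end{itemize}
\end{Theorem}

\begin{Remark}
If $\tilde s$ is strictly increasing, then $\vU_0$ is the Helmholtz projection of $\vu_{0,h}$ in each horizontal plane. Part (b) then holds for all $T$, provided $\vU_0\in W^{4,2}$.
\end{Remark}

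\begin{Remark}
The solutions in (ii) and (iii) satisfy the local energy balance \eqref{i3}, and they satisfy \eqref{p1} with equality for every continuous $\chi$. Hence no entropy condition excludes them. Their velocities are bounded for each $\ep$, but we do not claim a uniform bound.
\end{Remark}

\section{Proof of convergence}\label{C}

In this section $\tT$ is non-decreasing.

\subsection{Relative energy}

Fix $\Theta^*$ above the ranges of $\tT$ and of all $\Theta_{0,\ep}$, and write $\hT=\min\{\Theta,\Theta^*\}$. Define
\begin{gather*}
A(Z,Y)=c_vZ^\gamma-H(Y)Z+Y^\gamma=c_v\big(Z^\gamma-Y^\gamma-\gamma Y^{\gamma-1}(Z-Y)\big),\\
B(\Theta,\zeta)=\Theta\tH(\zeta)+\zeta-\min_{y\in J}\big(\Theta\tH(y)+y\big)=\max_{y\in J}\int_\zeta^y\Big(\frac\Theta{\tT(y')}-1\Big)dy'.
\end{gather*}
For test functions $(\vv,Y,\zeta)$, the \emph{relative energy} is
\[
\mathcal E=\frac12\vr|\vu-\vv|^2+\frac1{\ep^2}\Big[A(Z,Y)+\vr B(\hT,\zeta)+H(Y)\vr(\Theta-\hT)\Big].
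\]
All its terms are non-negative. Write $\Theta_\zeta=\tT(\zeta)$. For $Y$ in a compact subset of $(0,\infty)$ and $\zeta\in[0,1]$,
\begin{equation}\label{c1}
(\sqrt Z-\sqrt Y)^2\lesssim A,\qquad|Z-Y|\lesssim\sqrt A+A,\qquad|\hT-\Theta_\zeta|^2\lesssim B(\hT,\zeta).
\end{equation}
For the last bound, take $y=\zeta+c(\hT-\Theta_\zeta)$ with $c$ small. If $\tT$ is constant on an interval $[a,b]\ni\zeta$, the choices $y=a$ and $y=b$ give the stronger bound
\begin{equation}\label{c2}
|\hT-\Theta_\zeta|\min\{\zeta-a,b-\zeta\}\lesssim B(\hT,\zeta).
\end{equation}
In the other direction, $B$ is Lipschitz in $\Theta$. Monotonicity of $\tT$ gives, for $y\in J$,
\begin{equation}\label{c3}
B(\tT(y),\zeta)=\int_\zeta^y\Big(\frac{\tT(y)}{\tT(y')}-1\Big)dy'\lesssim|y-\zeta|^2\big(\nu(z)+|y-z|+|\zeta-z|\big).
\end{equation}

Set $D_t=\partial_t+\vv\cdot\nabla$, $\ell=H(Y)-\tH(\zeta)$, and
\[
\vc r_1=D_t\vv+\ep^{-2}\big(\Theta_\zeta\nabla H(Y)+\ve_N\big),\qquad r_2=D_tH(Y)+(\gamma-1)H(Y)\Div\vv.
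\]

\begin{Lemma}\label{L1}
Let $\vv$, $Y-\tZ$, $\zeta-z$ be $C^1$, and bounded in $L^\infty(0,T;L^2\cap L^\infty)$ together with their first derivatives. Let $\vv\cdot\vc n=0$ on $\partial\Omega$, let $\zeta\in[0,1]$, and let $|Y-\tZ|+|\zeta-z|$ be uniformly small. Then $e=\int\av{\mathcal E}dx+\mathcal D$, with $\mathcal D(0)=0$, satisfies
\begin{equation}\label{c4}
\begin{split}
e(\tau)\le{}&e(0)+C\int_0^\tau\big(\|\nabla\vv\|_\infty+\|D_tH(Y)\|_\infty\big)e\,dt-\int_0^\tau\!\!\int\av{\vr(\vu-\vv)}\cdot\vc r_1\\
&-\frac1{\ep^2}\int_0^\tau\!\!\int\av{(Z-Y)r_2+\vr(\hT-\Theta_\zeta)\Big((\vu-\vv)\cdot\nabla\ell+\frac{D_t\zeta}{\Theta_\zeta}\Big)}.
\end{split}
\end{equation}
\end{Lemma}

\begin{proof}
On the infinite slab we may assume that $\vv$, $Y-\tZ$, $\zeta-z$ have bounded support. Indeed, far away all integrands in \eqref{c4} are quadratic in these functions and their derivatives, so a cutoff can be removed.

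Let $c_1=\min_J\tH$ and $\chi_1(\Theta)=\min_{y\in J}\big(\hT(\tH(y)-c_1)+y\big)$. Both $\chi_1$ and $\Theta\mapsto\hT$ are admissible in \eqref{p2}, and
\begin{equation}\label{c5}
\mathcal E=E-\vr\vu\cdot\vv+\frac12\vr|\vv|^2-\frac1{\ep^2}\Big[\vr\chi_1(\Theta)+(c_1+\ell)\vr\hT+\vr(z-\zeta)-Y^\gamma\Big].
\end{equation}
Since $c_1+\ell\ge0$, we can apply \eqref{p2}--\eqref{p4} term by term. Up to the term $\nabla\vv:\mu_c$, this bounds $e(\tau)-e(0)$ by the space-time integral of the expectation of
\[
-\vr(\vu-\vv)\cdot\partial_\vu\vv+\frac1{\ep^2}\Big[-p\Div\vv+\vr v_N-\vr\hT\partial_\vu\ell-\vr\partial_\vu(z-\zeta)+\partial_tY^\gamma\Big],
\]
where $\partial_\vu=D_t+(\vu-\vv)\cdot\nabla$. We add $\ep^{-2}\Div(Y^\gamma\vv)$, which integrates to zero, and use
\[
d\ell=dH(Y)+\frac{d\zeta}{\Theta_\zeta},\qquad dY^\gamma=Y\,dH(Y),\qquad p-Y^\gamma=(\gamma-1)\big(A+H(Y)(Z-Y)\big).
\]
The result consists of the last two integrands in \eqref{c4}, together with
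\[
-\vr(\vu-\vv)\otimes(\vu-\vv):\nabla\vv+\ep^{-2}\big[-(\gamma-1)A\Div\vv+\vr(\Theta-\hT)D_tH(Y)\big].
\]
These terms and the one with $\mu_c$ are bounded by the first integral in \eqref{c4}.
\end{proof}

\subsection{Uniform estimates}

Take $(\vv,Y,\zeta)=(0,\tZ,z)$ in \eqref{c5}. By \eqref{p2}, \eqref{p4}, \eqref{p5} and \eqref{c3},
\begin{equation}\label{c6}
e(\tau)+\frac{c_1}{\ep^2}\Big[\int\av{\vr\hT}\Big]_0^\tau\le e(0)\lesssim1,
\end{equation}
and both terms on the left are non-negative. We have
\[
\tT^{1/2}(\sqrt\vr-\sqrt{\tvr})=(Z^{1/2}-\tZ^{1/2})-\sqrt\vr\,(\Theta^{1/2}-\tT^{1/2}),
\]
so \eqref{c1} yields
\begin{equation}\label{c7}
\int\av{(\sqrt\vr-\sqrt{\tvr})^2+\vr|\hT-\tT|^2+A(Z,\tZ)}dx\lesssim\ep^2,\qquad\int\av{\vr|\vu|^2}dx\lesssim1.
\end{equation}
In particular $\av{|\vr-\tvr|+|p-\tilde p|}\to0$ in $L^\infty(0,T;L^1+L^2)$.

Along a subsequence, $\av{\sqrt\vr\vu}\to\sqrt{\tvr}\,\overline\vu$ weakly-* in $L^\infty(0,T;L^2)$. By \eqref{c7}, the fluxes $\av{\vr\vu}$ and $\langle\vr\hT\vu\rangle$ converge weakly to $\tvr\,\overline\vu$ and $\tZ\overline\vu$. The equation of continuity gives $\Div(\tvr\,\overline\vu)=0$, with zero normal trace. The production measure in \eqref{p2} for $\chi=\hT$ has mass $O(\ep^2)$, by \eqref{c6}. Hence also $\Div(\tZ\overline\vu)=0$, and so $\overline\vu(t)\in\X$ for a.a.\ $t$.

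The field $\vc G=\partial_t\vU+\vU\cdot\nabla\vU$ is bounded in $L^2\cap L^\infty$ and orthogonal to $\X$. Therefore
\begin{equation}\label{c8}
\int_0^\tau\!\!\int\av{\vr(\vu-\vU)}\cdot\vc G\to0\quad\text{uniformly in }\tau\in[0,T].
\end{equation}
The convergence is uniform because these functions of $\tau$ are equi-Lipschitz.

\subsection{Acoustic and gravity waves}

On the infinite slab consider the system for $\vW=(\vw,q,\eta)$,
\begin{equation}\label{c9}
\partial_t\vw+\tT\nabla q+\nu\eta\ve_3=0,\qquad\kappa\partial_tq+\Div(\tZ\vw)=0,\qquad\partial_t\eta=w_3,\qquad w_3|_{\partial\Omega}=0.
\end{equation}
We use the Hilbert norm $\|\vW\|^2=\int(\tvr|\vw|^2+\kappa q^2+\tvr\nu\eta^2)$. The generator $L$ is skew-adjoint, being the usual acoustic operator plus a bounded skew-symmetric one. An element of its kernel has $\nabla_hq=0$, hence $q=0$ and $\nu\eta=0$. So $\ker L=\X\times\{0\}\times\{0\}$.

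\begin{Lemma}\label{L2}
For a dense set of data in $(\ker L)^\perp$, system \eqref{c9} has a smooth solution that is bounded in every $W^{k,2}(\Omega)$ uniformly in time, has $\eta|_{\partial\Omega}=0$, and satisfies
\begin{equation}\label{c10}
\frac1S\int_0^S\|\vW(t)\|_{W^{1,\infty}}dt\to0\quad\text{as }S\to\infty.
\end{equation}
\end{Lemma}

\begin{proof}
We first show that $L$ has no eigenvalue $i\omega\ne0$. Take the horizontal Fourier transform of an eigenvector, with dual variable $k$, and put $y=\tZ w_3/(i\omega)$ and $\lambda=|k|^2/\omega^2$. Eliminating $\vw_h$ and $\eta$ gives
\[
y'=(\lambda\tZ\tT-\kappa)q,\qquad q'=\frac{\omega^2-\nu}{\tZ\tT}\,y,\qquad y(0)=y(1)=0.
\]
This problem must have a non-trivial solution for a set of $\lambda$ of positive measure. For the solution with $(y,q)(0)=(0,1)$, the value $y(1)$ is an entire function of $\lambda$, which must then vanish identically. But the imaginary part of $\int_0^1(y\overline q)'dz=0$ is $\operatorname{Im}\lambda\int_0^1\tZ\tT|q|^2dz=0$. This is impossible for non-real $\lambda$.

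The operator $L$ commutes with horizontal translations and rotations. Let $\mathcal S$ be the set of vectors with compact spectral support for $iL$ in $\mathbb R\setminus\{0\}$, bounded support in $k$, and finitely many angular modes. It is dense in $(\ker L)^\perp$, and invariant under $L^{\pm1}$ and horizontal derivatives.

For data in $\mathcal S$, represent $\eta$ by the component $w_3$ of $L^{-1}\vW$. Then $\eta|_{\partial\Omega}=0$, and \eqref{c9} holds everywhere. Also $\vw_h$ equals $-\tT\nabla_h$ applied to the component $q$ of $L^{-1}\vW$. Suppose that $q$ and $w_3$ are bounded in $W^{j,2}$ along all orbits in $\mathcal S$. Then so are $\vw_h$ and $\eta$, and hence, by \eqref{c9}, so are $\partial_zq$ and $\partial_zw_3$. Induction on $j$ gives all the Sobolev bounds.

As there are finitely many angular modes, the radial Sobolev inequality \cite{St} gives $|\vW|+|\nabla\vW|\lesssim|x_h|^{-1/2}$, uniformly in time. The orbit is therefore relatively compact in $C_b^1(\overline\Omega)$. So for each $\delta>0$ there are finitely many $\bfphi_i\in C_c^\infty(\Omega)$ such that
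\[
\|\vW(t)\|_{W^{1,\infty}}\le\delta+\sum_i\Big|\int\vW(t)\cdot\bfphi_i\Big|\quad\text{for all }t.
\]
Since $L$ has no eigenvectors in $(\ker L)^\perp$, Wiener's theorem shows that the time average of the sum tends to zero. This proves \eqref{c10}.
\end{proof}

\subsection{The limit $\ep\to0$}

In case (a) let $\vW=0$. In case (b) the vector $(\vu_0-\vU_0,q_0,\eta_0)$ lies in $(\ker L)^\perp$. Given $\delta>0$, let $\vW$ be a real solution from Lemma \ref{L2} whose data lie within distance $\delta$ of this vector. Evaluate $\vW$ at time $t/\ep$, and take in \eqref{c4}
\[
\vv=\vU+\vw,\qquad H(Y)=\tH+\ep q,\qquad\zeta=z-\ep\eta.
\]
For small $\ep$ we have $\zeta\in[0,1]$, because $\eta$ vanishes on $\partial\Omega$. The function $m_\ep(t)=\|\vW(t/\ep)\|_{W^{1,\infty}}$ is bounded and tends to zero in $L^1(0,T)$. The constants below do not depend on $\delta$, once $\ep$ is small in terms of $\delta$.

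\subsubsection*{Step 1}
Use \eqref{p5} and \eqref{c3} with $y=z-\ep\eta_\ep$. The factor $|y-z|+|\zeta-z|$ is bounded and tends to zero in measure, while $\eta_\ep$ converges in $L^2$. Hence $\limsup_{\ep\to0}e(0)\lesssim\delta^2$.

\subsubsection*{Step 2}
By \eqref{c9}, the constraint $\Div(\tZ\vU)=0$ and Taylor's formula,
\begin{gather*}
\vc r_1=\vc G+\vv\cdot\nabla\vw+\vw\cdot\nabla\vU+O(\eta^2+|\eta||\nabla q|),\\
r_2=\ep\big(\vv\cdot\nabla q+(\gamma-1)q\Div\vv\big),\qquad D_t\zeta=U_N-\ep\vv\cdot\nabla\eta.
\end{gather*}
With $\omega_\ep=m_\ep(|\vW|+|\vU|+\sup_z|\nabla\vU|)$, we obtain
\[
|\vc r_1-\vc G|+\frac{|r_2|}\ep+\frac{|D_t\zeta-U_N(t,x_h,\zeta)|}\ep\lesssim\omega_\ep,\qquad|\nabla\ell|\lesssim\ep m_\ep.
\]
By \eqref{c1} and Young's inequality, the corresponding terms in \eqref{c4} are at most
\[
C\int_0^\tau(1+m_\ep)e\,dt+C\int_0^T\!\!\int(1+\av\vr)\,\omega_\ep^2.
\]
The last integral tends to zero by \eqref{c7}. The first integral in \eqref{c4} obeys the same bound.

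\subsubsection*{Step 3}
The continuous function $U_N$ vanishes at $z=0,1$ and on the closure of $\{\nu>0\}$. The remaining heights form intervals $(a,b)$ on which $\tT$ is constant, and there $|U_N|\lesssim\min\{z-a,b-z\}$. So \eqref{c2} gives
\[
\ep^{-2}\vr\,|\hT-\Theta_\zeta|\,|U_N(t,x_h,\zeta)|\lesssim\mathcal E.
\]
Only the term with $\vc G$ remains. It tends to zero by \eqref{c8}, because $\vw$ is bounded in $L^2\cap L^\infty$ and $m_\ep\to0$ in $L^1(0,T)$.

Gronwall's lemma now yields $\limsup_{\ep\to0}\operatorname{ess\,sup}_te\lesssim\delta^2$. In case (a) we may take $\delta=0$. In case (b) we use that $\vw\to0$ in $L^2(0,T;L^\infty)$, and then let $\delta\to0$. With \eqref{c7}, this proves Theorem \ref{T2}.

\begin{proof}[Proof of Theorem \ref{T1}(i)]
For constant $\tilde s$, \eqref{i4} is \eqref{i5}. Its strong solutions exist locally, and globally if $N=2$, see \cite{Ol,BF}.

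Let $\tilde s$ be strictly increasing and $\vv\in\X$. For $\varphi=\varphi(x_h)\in C_c^\infty$, the function $z\mapsto\tvr\int v_N\varphi\,dx_h$ is continuous. It vanishes on the dense open set $\{\nu>0\}$, so $v_N=0$ and $\Div_h\vv_h=0$. Thus \eqref{i4} is \eqref{i6}.

For $N=2$ the solution is a steady shear flow. For $N=3$, the global theory of the planar Euler system bounds $\vU_h$ in $W^{3,2}$ on each plane, uniformly in $z$. The linearized equation then bounds $\partial_z\vU_h$ in $W^{2,2}$ on each plane. So $\nabla\vU$ is bounded on finite time intervals, and the usual energy estimate propagates $W^{4,2}(\Omega)$ regularity. Theorem \ref{T2} applies.
\end{proof}

\section{Proof of the negative results}\label{N}

From now on $\Omega$ is the periodic slab. For a smooth field $\vc g$ with $\int\vc g_h=0$, solve $\Delta\vv=\vc g$ with $\partial_z\vv_h=0$ and $v_N=0$ on $\partial\Omega$, and put
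\[
\mathcal R\vc g=\nabla\vv+\nabla\vv^T-(\Div\vv)\bI.
\]
This tensor is smooth and symmetric, $\Div\mathcal R\vc g=\vc g$, and $(\mathcal R\vc g)\vc n$ is parallel to $\vc n$ on $\partial\Omega$. By elliptic regularity, $\mathcal R$ is compact from $L^4$ to $C(\overline\Omega)$, and $\mathcal R\Div$ is $L^4$-bounded on compactly supported tensors.

\subsection{From mixtures to entropy solutions}

Fix $\ep$ and levels $0<\theta_0<\dots<\theta_K$. A \emph{subsolution} consists of functions $\mu_k>0$, vector fields $\vc j_k$ and a symmetric tensor $\bS$, all smooth on $[0,T]\times\overline\Omega$. With $\vr=\sum\mu_k$, $\vc m=\sum\vc j_k$, $Z=\sum\theta_k\mu_k$ and $p=Z^\gamma$, we require
\begin{gather}
\partial_t\mu_k+\Div\vc j_k=0,\quad\partial_t\vc m+\Div\bS+\frac{\nabla p+\vr\ve_N}{\ep^2}=0,\quad\vc j_k\cdot\vc n=0,\ \ \bS\vc n\parallel\vc n\ \text{on }\partial\Omega,\label{n1}\\
\bS>\sum_k\frac{\vc j_k\otimes\vc j_k}{\mu_k},\qquad\int\Big(\frac12\tr\bS+\frac{c_vp+\vr z}{\ep^2}\Big)dx\ \text{ is constant in time}.\label{n2}
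\end{gather}

\begin{Proposition}\label{P1}
For every subsolution there are entropy solutions with $\Theta^n\in\{\theta_0,\dots,\theta_K\}$ and $\vr^n\Theta^n=Z$, satisfying \eqref{p1} with equality for all $\chi$, such that
\[
\vr^n1_{\{\Theta^n=\theta_k\}}\to\mu_k,\quad\vr^n\vu^n\to\vc m,\quad\vr^n\vu^n\otimes\vu^n\to\bS\quad\text{in }C_{\rm weak}([0,T];L^2).
\]
These statements include the initial data, which depend on $n$.
\end{Proposition}

The proof follows the Baire category scheme of \cite{DS}. Oscillating densities appear in \cite{GKS}, the energy flux is an extra unknown in \cite{Mk}, and solutions with finitely many states are built in \cite{AF}.

\begin{proof}
\emph{Step 1: streams.} Put $\beta_k=\ep^{-2}(\theta_kH(Z)+z)$. By \eqref{n2}, a Neumann problem gives a smooth field $\vc Q$ with
\begin{equation}\label{n3}
\partial_t\Big(\frac12\tr\bS+\sum\beta_k\mu_k\Big)+\Div\Big(\vc Q+\sum\beta_k\vc j_k\Big)=\frac{\partial_tp}{\ep^2},\qquad\vc Q\cdot\vc n|_{\partial\Omega}=0.
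\end{equation}
A \emph{stream} is a pair $(k,\vu)$ with $\vu\in\mathbb R^N$. Its moment vector has the entries $\mu_k=1$, $\vc j_k=\vu$, $\bS=\vu\otimes\vu$, $\vc Q=\frac12|\vu|^2\vu$, and zero entries at the other levels. Let $\mathcal C$ be the convex cone generated by these vectors.

Any $(\mu_k,\vc j_k,\bS)$ obeying the inequality in \eqref{n2} occurs in $\mathcal C$ with some $\vc Q$, since a finitely supported velocity distribution can have any mean and any positive covariance. Moreover $\overline{\mathcal C}$ contains every vector $(0,0,0,\vc Q)$: multiply the moments of $(k,\Lambda\vu)$ by $\Lambda^{-3}$ and let $\Lambda\to\infty$. Thus the open set defined by $\mu_k>0$ and that inequality lies in $\overline{\mathcal C}$, hence in the interior of $\mathcal C$.

By compactness, the range of $(\mu_k,\vc j_k,\bS,\vc Q)$ lies in the interior of the cone generated by finitely many streams $(k_i,\vu_i)$, $1\le i\le I$. The linear map $\mathcal M$ that sends stream densities $(\vr_i)\in\mathbb R^I$ to their moments is onto, and this interior equals $\mathcal M((0,\infty)^I)$. Fix a linear right inverse of $\mathcal M$. Using it locally, together with a partition of unity, we find smooth $\vr_i>0$ whose moments are $(\mu_k,\vc j_k,\bS,\vc Q)$.

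Keep $Z$ fixed, and write $Z_i=\theta_{k_i}\vr_i$. Let $X_0$ be the set of all smooth positive $(\vr_i)$ with $\sum Z_i=Z$ whose moments satisfy the linear conditions \eqref{n1} and \eqref{n3}. It is bounded in $L^\infty$. Its closure $X$ in $C_{\rm weak}([0,T];L^2)$ is a complete metric space. Elements of $X$ satisfy \eqref{n1} and \eqref{n3} weakly, with their own initial values. The functional
\[
\mathcal I(t)=\sum_{i<l}\int Z_iZ_l=\frac12\int\Big(Z^2-\sum Z_i^2\Big)
\]
is weakly upper semicontinuous, so the sets $\{\max_t\mathcal I<1/n\}$ are open in $X$.

If $\mathcal I\equiv0$, then for every $t$ exactly one stream is present at a.a.\ $x$. In that case \eqref{n1} and \eqref{n3} become \eqref{i1}--\eqref{i3} and the conservation of every $\vr\chi(\Theta)$. By Baire's theorem, it suffices to show that the open sets above are dense.

\emph{Step 2: oscillations.} Let $(\vr_i)\in X_0$ and $D_i=\partial_t+\vu_i\cdot\nabla$. For $i<l$ choose non-zero vectors $\vxi_{il}\perp\vu_i-\vu_l$, of pairwise different lengths. Let $0\le\phi\le1$ be a cutoff supported in the open periodicity cell. Put
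\[
A_{il}=\frac{\phi Z_iZ_l}{2\max Z},\qquad\psi_{il}=-\psi_{li}=-\frac{A_{il}\cos(\lambda\vxi_{il}\cdot(x-t\vu_i))}{\lambda^2|\vxi_{il}|^2},\qquad\psi_i=\frac1{\theta_{k_i}}\sum_{l\ne i}\psi_{il}.
\]
Call a family \emph{null} if it is bounded in $C([0,T];L^4)$ and tends to zero weakly, uniformly in $t$, as $\lambda\to\infty$. Both $D_i$ and $D_l$ annihilate the phase of $\psi_{il}$. Hence the first derivatives of $\psi_i$ and $D_i\psi_i$ are $O(1/\lambda)$, and their second derivatives are null.

We add $\Delta\psi_i$ to $\vr_i$, which leaves $\sum Z_i$ unchanged, and then correct the three fluxes in turn.
\begin{itemize}
\item Add $\vc n_i=-\nabla D_i\psi_i$ to $\vc j_{k_i}$, for each $i$. This restores the equations for $\mu_k$.
\item The error in the momentum equation is now $\Div\mathbb G$, where
\[
\mathbb G=\sum_i\big(\vu_i\otimes\nabla D_i\psi_i-(\partial_tD_i\psi_i)\bI+\ep^{-2}\ve_N\otimes\nabla\psi_i\big).
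\]
This tensor has compact support and null first derivatives. Add $\bS'=-\mathcal R\Div\mathbb G$ to $\bS$. Then $\bS'\to0$ uniformly, and $\partial_t\bS'$ is null.
\item The error in \eqref{n3} is now the null family
\[
h=\sum_iD_i\Big[\Big(\frac12|\vu_i|^2+\beta_{k_i}\Big)\Delta\psi_i\Big]+\Div\sum_i\beta_{k_i}\vc n_i+\frac12\partial_t\tr\bS'.
\]
Remove its spatial mean by adding $c(t)\bI$ to $\bS$, with $c(0)=0$. Remove the rest by adding to $\vc Q$ the gradient of the solution of a Neumann problem. Both corrections tend to zero uniformly.
\end{itemize}
The right inverse of $\mathcal M$ turns these corrections into uniformly small changes of $(\vr_i)$ that do not affect any $\mu_k$. The amplitudes involving a given stream $i$ add up to at most $Z_i/2$. So the new densities belong to $X_0$ for large $\lambda$, and they converge in $X$ to the old ones.

As the spatial frequencies are distinct, the new functional is
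\[
\mathcal I(t)-\frac12\sum_{i<l}\int A_{il}^2+o(1),\quad\text{uniformly in }t.
\]
For $\phi$ close to $1$ in measure and $\lambda$ large, this is at most $\mathcal I(t)-c\,\mathcal I(t)^2+\delta$. Here $\delta>0$ is arbitrary, and $c>0$ depends only on $I$, $\max Z$ and $\Omega$. Finitely many repetitions make $\max_t\mathcal I$ as small as we like, while we stay as close as we like to the original element.
\end{proof}

We choose the levels as follows. Fix a compact interval in $(0,\infty)$ whose interior contains the range of $\tT$. Let $\theta_k$ be its equidistant nodes and $P_k$ its Bernstein polynomials of degree $K\ge\ep^{-6}$. On the range of $\tT$,
\begin{equation}\label{n4}
P_k>0,\quad\sum P_k=1,\quad\sum\theta_kP_k(\Theta)=\Theta,\quad\sum(\theta_k-\Theta)^2P_k(\Theta)\lesssim\ep^6.
\end{equation}

\subsection{An isentropic layer next to a stable region}

We prove Theorem \ref{T1}(ii). Let $[a,b]\ne[0,1]$, $a<b$, be a maximal interval on which $\tT$ is constant. We assume $b<1$; otherwise the roles of $a$ and $b$ are exchanged. Put
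\[
\Omega'=\Omega\cap\{a<z<b\},\qquad S=\{z\in(0,1)\mid\nu(z)>0\}.
\]
By maximality, for each $d>0$ there is a smooth $\omega_d(z)\in[0,1]$ that equals $1$ on $[a,b]$ and $0$ outside $(a-d,b+d)$, with $\omega_d'$ compactly supported in $S$.

We use planar flows, which depend on $(x_1,z)$ and lie in that plane. Consider
\begin{equation}\label{n5}
\tvr(\partial_t\vV+\vV\cdot\nabla\vV)+\tZ\nabla\Pi=\vc f,\quad\Div(\tvr\vV)=0\ \text{ in }\Omega',\qquad\vV\cdot\vc n|_{\partial\Omega'}=0.
\end{equation}
For smooth planar data and force, this problem has a unique global smooth solution. This is the classical theory of \cite{Ol}: the force only adds a smooth source to the transport equation for $\operatorname{curl}\vV/\tvr$.

\subsubsection*{Step 1: a vortex sheet forms}
Let $\Psi=f(z)\cos x_1$, where $(\tvr f')'=\tvr f$, $f(a)=1$, $f'(a)=0$. Then $f>0$ and $f'(b)>0$. Take
\[
\tvr\vU_0=\nabla^\perp\big(j^{-1}\phi_0(x_1,z)\sin jz\big),
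\]
with a non-zero $\phi_0\in C_c^\infty$ supported in $\{\cos x_1>0,\ a<z<b\}$. As $j\to\infty$,
\[
\int\tvr\,\vU_0\otimes\vU_0:\nabla^2\Psi\to-\frac12\int\tvr^{-1}\phi_0^2\Psi<0.
\]
Fix $j$ so that the left side is non-zero. Let $\vU$ solve \eqref{n5} with $\vc f=0$ and data $\vU_0$, and let $E_0=\frac12\int\tvr|\vU_0|^2$. Testing with $\nabla\Psi$ at $t=0$ gives
\[
\tZ(b)f'(b)\int_{z=b}\Pi\cos x_1\,dx_h=\int\tvr\,\vU_0\otimes\vU_0:\nabla^2\Psi\ne0.
\]
On $\{t=0,\ z=b\}$ we have $U_1=0$ and $\partial_tU_1=-\tT\partial_1\Pi$. Hence, given $T$, there are $0<t_1<t_2<T$, $c_0>0$ and $\phi=\pm\sin x_1$ such that
\begin{equation}\label{n6}
\int_{z=b}\phi\,U_1\,dx_h\ge3c_0\quad\text{for }t\in[t_1,t_2].
\end{equation}

\subsubsection*{Step 2: drag across the sheet}
Let $g$ be smooth and non-increasing, with $g=1$ on $(-\infty,1]$ and $g=0$ on $[2,\infty)$. Let $\alpha_n\in C_c^\infty(t_1,t_2)$ satisfy $0\le\alpha_n\le1$ and $\alpha_n\to1$ pointwise in $(t_1,t_2)$. For small $\sigma>0$ and $\lambda\ge0$, put $\delta=\sigma(t-t_1)$ and
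\[
\Gamma=g\Big(\frac{b-z}\delta\Big)\omega_{1/n}(z),\qquad\bD=\lambda\alpha_n\Gamma\big(\bI+\phi(\ve_1\otimes\ve_N+\ve_N\otimes\ve_1)\big)\ge0.
\]
The tensor $\bD$ is smooth, and it vanishes near $\partial\Omega$ for large $n$. Let $\vV_n$ solve \eqref{n5} with $\vc f=-\Div\bD$ and data $\vU_0$. We have
\[
\Div\bD=\vc d+\lambda\alpha_n\partial_z\Gamma\,\ve_N,\qquad\vc d=\lambda\alpha_n(\phi\,\partial_z\Gamma\,\ve_1+\phi'\Gamma\,\ve_N).
\]
The vertical force $\lambda\alpha_n\partial_z\Gamma\,\ve_N$ is independent of $x_h$, so it only changes $\Pi$. Also $\|\vc d\|_{L^2(\Omega')}\lesssim\lambda\alpha_n\delta^{-1/2}$. The $L^2$ estimate for the difference from the smooth solution $\vU$ therefore gives
\begin{equation}\label{n7}
\|\vV_n-\vU\|_{L^2(\Omega')}\lesssim\lambda\sigma^{-1}\delta^{1/2}\quad\text{for }t\in[t_1,T].
\end{equation}
On $(a,b)$, the function $\partial_z\Gamma$ is a probability density supported within distance $2\delta$ of $b$. By \eqref{n6} and \eqref{n7},
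\[
\int_{\Omega'}\vc d\cdot\vV_n\ge\lambda\alpha_n(3c_0-C\sigma-C\lambda/\sigma),\qquad\frac12\int\tr\bD\le C\lambda\alpha_n(\delta+1/n),
\]
with $C$ independent of $n,\sigma,\lambda$. Fix $\sigma$ with $C\sigma\le c_0$, and let $\lambda\le c_0\sigma/C$. The energy balance for \eqref{n5} gives
\begin{equation}\label{n8}
\frac12\int_{\Omega'}\tvr|\vV_n|^2\le E_0-c_0\lambda\int_0^t\alpha_n,\qquad\frac12\int_{\Omega'}\tvr|\vV_n|^2+\frac12\int\tr\bD\le E_0+o(1),
\end{equation}
uniformly in $t$ as $n\to\infty$. Thus the energy taken from the flow pays for the stress.

Extend $\vU$ and $\vV_n$ by zero to $\Omega$. Pass to a subsequence along which $\vV_n\to\vV^\lambda$ weakly-* in $L^\infty(0,T;L^2)$. By \eqref{n8}, $\vV^\lambda\ne\vU$ for $\lambda>0$. By \eqref{n7}, $\vV^\lambda\to\vU$ as $\lambda\to0$. So infinitely many of the $\vV^\lambda$ are distinct. It remains to obtain each of them as a singular limit.

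\subsubsection*{Step 3: the stable region carries the load}
The linearization of $\nabla p+\vr\ve_N=\vr(\Theta\nabla H+\ve_N)$ under a displacement $\vxi$ of the static state is
\[
\mathcal L\vxi=-\tZ\nabla\big(\kappa^{-1}\Div(\tZ\vxi)\big)+\tvr\nu\xi_N\ve_N.
\]
Let $P$ and $F$ be smooth functions, with $F=0$ for $z$ outside a compact subset of $S$. We claim that
\begin{equation}\label{n9}
\mathcal L\vxi=\tZ\nabla P+F\ve_N
\end{equation}
has a smooth solution, tangent to $\partial\Omega$, such that $\vxi_h$ has zero horizontal mean. If $P$ and $F$ have zero horizontal means, take $\xi_N=F/(\tvr\nu)$, and take $\vxi_h$ to be the horizontal gradient for which $\Div(\tZ\vxi)=-\kappa P$. If $P$ and $F$ are independent of $x_h$, take $\vxi_h=0$. Then \eqref{n9} is a Dirichlet problem for $\xi_N(z)$, which is coercive since $\nu\ge0$. Both constructions depend smoothly on $t$, and the claim follows by linearity.

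Fix $n$. The horizontal momentum of $\vV_n$ is zero at all times, because $\phi$ has zero mean. So $\tvr\vV_n=\nabla^\perp\psi$ with $\psi=0$ on $\partial\Omega'$. Following Kato \cite{Ka}, multiply $\psi$ by a cutoff in $z$ that vanishes near $a$ and $b$ and equals $1$ outside layers of thickness $d$. This defines a smooth field $\vv\in\X$, with $\vv(0)=\vU_0$ for small $d$. In those layers $v_N=O(d)$ and $\partial_z\vv=O(1/d)$. Hence $\vv$, $\partial_t\vv$ and $\vv\cdot\nabla\vv$ are bounded uniformly in $d$.

Extend the pressure $\Pi$ of $\vV_n$ smoothly to $\overline\Omega$. The force on the right of
\[
\mathcal L\vxi=\omega_d\tZ\nabla\Pi-\lambda\alpha_n1_{\{z>b\}}\,\omega_{1/n}'\,(\phi\ve_1+\ve_N)
\]
has the form \eqref{n9}, since $\phi\ve_1$ is a horizontal gradient. Let $\vxi$ be the solution found above, and put
\[
\vc r=\tvr(\partial_t\vv+\vv\cdot\nabla\vv)+\Div\bD+\mathcal L\vxi.
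\]
Then $\vc r$ is the sum of $\lambda\alpha_n1_{\{z>b\}}\phi'\omega_{1/n}\ve_N$ and a term that is bounded uniformly in $d$ and supported within distance $d$ of $\{z=a\}\cup\{z=b\}$. Choosing $d=d(n)$ small, we find numbers $\iota_n\to0$ such that, for all $t$,
\begin{equation}\label{n10}
\|\vc r\|_{L^4}+\|\vv-\vV_n\|_{L^2}\le\iota_n,\qquad\frac12\int\big(\tvr|\vv|^2+\tr\bD\big)\le E_0+\iota_n.
\end{equation}

\subsubsection*{Step 4: return to the compressible system}
For $\ep$ small in terms of $n$, the map $\Phi=\mathrm{id}+\ep^2\vxi(t,\cdot)$ is a diffeomorphism of $\overline\Omega$. Define
\[
\vr\circ\Phi=\frac{\tvr}{\det\nabla\Phi},\qquad\Theta\circ\Phi=\tT,\qquad\vu\circ\Phi=\partial_t\Phi+\vv\cdot\nabla\Phi.
\]
Since $\vv\in\X$, the equation of continuity and the transport equation for $\Theta$ hold exactly. By Taylor's formula,
\[
\vc r^\ep:=\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu+\bD)+\ep^{-2}(\nabla p+\vr\ve_N)=\vc r+O_n(\ep^2).
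\]
We have $\int\vc r_h^\ep=0$, because
\[
\int\vr\vu_h=\int\tvr\,(\vv_h+\ep^2\partial_t\vxi_h+\ep^2\vv\cdot\nabla\vxi_h)=0.
\]
The static equation says that the first variation of $\int(c_vp+\vr z)$ vanishes. So this integral differs from its static value by $O_n(\ep^4)$. Put
\[
\mu_k=\vr P_k(\Theta),\qquad\vc j_k=\mu_k\vu,\qquad\bS=\vr\vu\otimes\vu+\bD-\mathcal R\vc r^\ep+c(t)\bI.
\]
Choose $c(t)$ so that the energy in \eqref{n2} equals the static energy plus $E_0+\sqrt{\iota_n}$. By \eqref{n10}, $c(t)\gtrsim\sqrt{\iota_n}>0$ and $\|\mathcal R\vc r^\ep\|_\infty\lesssim\iota_n$, for $n$ large and then $\ep$ small. In view of \eqref{n4}, we have a subsolution.

Let $n=n(\ep)\to\infty$ slowly. For each $\ep$, let $(\vr_\ep,\vu_\ep,\Theta_\ep)$ be a solution from Proposition \ref{P1} that is sufficiently close to this subsolution. Its density lies in a fixed compact subset of $(0,\infty)$, its kinetic energy is bounded, and $\vr_\ep\vu_\ep\to\tvr\vV^\lambda$ weakly-*.

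The integrals of $\vr_\ep|\Theta_\ep-\Theta|^2$ and $\vr_\ep|\vu_\ep-\vU_0|^2$ are linear in the moments that converge in Proposition \ref{P1}. So at $t=0$ we may assume
\[
\int\vr_\ep|\Theta_\ep-\Theta|^2\lesssim\ep^6,\qquad\int\vr_\ep|\vu_\ep-\vU_0|^2\lesssim\sqrt{\iota_n}.
\]
Finally, $\vr_\ep\Theta_\ep=\tZ+O_n(\ep^2)$ and $\Theta=\tT(z+O_n(\ep^2))$. Thus the data are well prepared for $\vU_0$, and Theorem \ref{T1}(ii) is proved.

\subsection{Unstable stratification}

We prove Theorem \ref{T1}(iii). Regard $\tT$ and $\tH$ as functions of the mass coordinate $y=\int_0^z\tvr\in[0,M]$. For a smooth symmetric kernel $k_0(y,y')>0$ and small $\alpha\ge0$, put
\[
\mathcal K_\alpha f(y)=f(y)+\alpha\int_0^Mk_0(y,y')\big(f(y')-f(y)\big)dy'.
\]
Consider the hydrostatic column with potential temperature $\Theta_\alpha=\mathcal K_\alpha\tT$. Its pressure, height and density are
\[
p_\alpha=p_0(\alpha)-y,\qquad z_\alpha(y)=\int_0^y\Theta_\alpha p_\alpha^{-1/\gamma}dy',\qquad\vr_\alpha=1/\partial_yz_\alpha.
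\]
The condition $z_\alpha(M)=1$ determines $p_0(\alpha)$ smoothly, by the implicit function theorem. The potential energy per unit area is
\[
\Lambda(\alpha)=\int_0^M\big(c_v\Theta_\alpha^\gamma(\partial_yz_\alpha)^{1-\gamma}+z_\alpha\big)dy.
\]
The variation of $z_\alpha$ does not contribute to $\Lambda'$, because $\partial_yp_\alpha=-1$. Hence
\[
\Lambda'(0)=\int_0^M\tH\,\partial_\alpha\Theta_\alpha\,dy=-\frac12\iint k_0\,\big(\tH(y)-\tH(y')\big)\big(\tT(y)-\tT(y')\big)dy\,dy'.
\]
The function $\tH$ is strictly decreasing, and so is $\tT$ on some interval. Concentrating $k_0$ on the square of that interval gives $\Lambda'(0)<0$. So $\Lambda(0)-\Lambda(\alpha)\ge c_2\alpha$ on some interval $[0,\alpha_*]$, with $c_2>0$.

For small $\sigma>0$, let
\[
\dot\alpha=\frac\sigma\ep\,\alpha\Big(1-\frac\alpha{\alpha_*}\Big),\qquad\alpha(0)=\ep^6.
\]
Then $|\ddot\alpha|+\dot\alpha^2/\alpha\lesssim\sigma^2\alpha/\ep^2$, and $\alpha(t)\to\alpha_*$ as $\ep\to0$, for each $t>0$. Put
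\[
w_k=\mathcal K_\alpha P_k(\tT),\qquad d_k=-\dot\alpha\int_0^y\partial_\alpha w_k\,dy',\qquad u=\partial_tz_\alpha,\qquad M_k=\int_0^MP_k(\tT)\,dy.
\]
Then $\sum w_k=1$, $\sum\theta_kw_k=\Theta_\alpha$ and $\sum d_k=0$. By the symmetry of $k_0$, each $d_k$ vanishes at $y=0$ and $y=M$. For small $\alpha_*$ we have $w_k\gtrsim\alpha M_k$ and $|d_k|\lesssim|\dot\alpha|M_k$, uniformly in $K$.

At the height $z=z_\alpha(y)$, define
\[
\mu_k=\vr_\alpha w_k,\quad\vc j_k=(\mu_ku+d_k)\ve_N,\quad\bS=\Big(\vr_\alpha u^2-\int_0^y\partial_t^2z_\alpha\,dy'\Big)\ve_N\otimes\ve_N+c(t)\bI.
\]
These functions satisfy \eqref{n1}. Choose $c(t)$ so that
\[
\frac12\int_0^1\tr\bS\,dz=\frac{\Lambda(0)-\Lambda(\alpha)}{\ep^2}.
\]
Then the total energy is constant. For small $\sigma$ we get $c(t)\gtrsim\alpha/\ep^2$, with a constant independent of $\sigma$, while
\[
\Big|\int_0^y\partial_t^2z_\alpha\,dy'\Big|+\sum_k\frac{d_k^2}{\mu_k}\lesssim\frac{\sigma^2\alpha}{\ep^2}.
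\]
So \eqref{n2} holds once $\sigma$ is small enough.

Take solutions from Proposition \ref{P1} that are sufficiently close to these subsolutions. At $t=0$ they satisfy
\[
Z_\ep=\tZ+O(\ep^6),\qquad\|\Theta_\ep-\tT\|_{L^2}=O(\ep^3),\qquad\|\vu_\ep\|_{L^2}=O(\ep^2),
\]
so the data are well prepared for $\vU_0=0$. For $t>0$, their kinetic energy multiplied by $\ep^2$ tends to $|\Omega|(\Lambda(0)-\Lambda(\alpha_*))>0$. The pair $(\vr_\ep,p_\ep)$ tends weakly to $(\vr_{\alpha_*},p_{\alpha_*})$. This limit has smaller potential energy than $(\tvr,\tilde p)$, and so differs from it. The proof of Theorem \ref{T1} is complete.

\section{Applications to model atmospheres and related problems}\label{A}

Every static state satisfies
\[
\tilde\vt\,\tilde s'=1+(c_v+1)\tilde\vt'.
\]
For a constant lapse rate, $\tilde\vt=\vt_0-\beta z$, the limit is therefore \eqref{i6} for \emph{every} $\beta<1/(c_v+1)$. It is \eqref{i5} at the single value $\beta=1/(c_v+1)$, and the static state is lost for larger $\beta$. The papers \cite{FKKM} and \cite{BF} concern $\beta=0$ and $\beta=1/(c_v+1)$, respectively.

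In models of a convective layer under a stable region, the interface is often replaced by a rigid lid with free slip. That model yields the field $\vU=\vV^0$ of Section \ref{N}. Our proof shows that $\vV^0$ is a singular limit of entropy solutions, but only one of infinitely many. The interfacial drag must therefore be fixed by information beyond the Euler system and the second law.

Two questions are left open. The first is which drag, if any, is selected when viscosity vanishes together with $\ep$. The second is the limit for ill prepared data on the periodic slab, where the waves do not disperse.

\end{document}
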